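\documentclass[a4paper,11pt]{amsart}
\usepackage{amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}[Thm]{Lemma}
\newtheorem{Prop}[Thm]{Proposition}
\theoremstyle{definition}
\newtheorem{Def}[Thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\Br}{\operatorname{Br}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\mbA}{\mathbb{A}}
\newcommand{\mbC}{\mathbb{C}}
\newcommand{\mbP}{\mathbb{P}}
\newcommand{\mcA}{\mathcal{A}}
\newcommand{\mcO}{\mathcal{O}}
\newcommand{\mcX}{\mathcal{X}}
\newcommand{\mfm}{\mathfrak{m}}

\title[One degeneration for orbifold Fano hypersurfaces]{Stable non-rationality of orbifold Fano threefold hypersurfaces by a single degeneration}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Okada's theorem on the (stable) rationality of very general orbifold Fano $3$-fold hypersurfaces.
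We show that all $109$ stably non-rational families in that theorem degenerate birationally to one explicit conic bundle, which carries a quaternion algebra obstructing stable rationality.
The proof uses neither positive characteristic nor resolutions of singular $3$-folds, and it handles the $95$ families of index $1$ simultaneously.
\end{abstract}

\maketitle

\section{Introduction}

The purpose of this paper is to derive the main theorem of Okada \cite{Okada} from the properties of one polynomial.
We work over $\mbC$, and we begin with the terminology and the background.

A variety $X$ is {\it stably rational} if $X \times \mbP^m$ is rational for some $m$.
An {\it orbifold Fano $3$-fold hypersurface} is a well formed quasi-smooth hypersurface $X = X_d \subset \mbP (a_0,\dots,a_4)$ of degree $d$ which is a Fano $3$-fold with terminal singularities.
We order the weights so that $a_0 \le \dots \le a_4$, and as usual we assume $d \ne a_i$ for all $i$.
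The {\it index} of $X$ is $a_0 + \dots + a_4 - d$.
By the classification \cite{Fletcher,JK,BS1,BS2}, these $3$-folds form $130$ families.
There are $95$ families of index $1$, and all of them have $a_0 = 1$.
The other $35$ are the cubic $3$-folds and the families in Tables \ref{table:nonrat} and \ref{table:rat}, which are numbered as in \cite{Okada}.

Smooth cubic $3$-folds are not rational \cite{CG}.
The specialization method of Voisin \cite{Voisin} and Colliot-Th\'el\`ene--Pirutka \cite{CTP} gave stable non-rationality for very general members of four families of smooth $3$-folds \cite{Voisin,CTP,Beauville,HT}.
Okada then obtained the following result.

\begin{Thm}[{\cite[Theorem 1.1]{Okada}}] \label{mainthm1}
\leavevmode
\begin{enumerate}
\item In each family of index $1$, a very general member is not stably rational.
\item The same holds in each family of index $2$ other than the family of cubic $3$-folds.
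\item Of the $27$ families of index greater than $2$, the $20$ in \emph{Table \ref{table:rat}} consist of rational varieties, and in each of the other $7$ a very general member is not stably rational.
\end{enumerate}
\end{Thm}

In terms of the weights, the result reads as follows.

\begin{Thm}[{\cite[Theorem 1.2]{Okada}}] \label{mainthm2}
A very general orbifold Fano $3$-fold hypersurface $X_d \subset \mbP (a_0,\dots,a_4)$ is rational if and only if
\begin{equation} \label{eq:rat}
d < 2 a_4 \quad \text{or} \quad d = 2 a_3 = 2 a_4.
\end{equation}
If it is not a cubic $3$-fold, then it is stably rational if and only if \eqref{eq:rat} holds.
\end{Thm}

A very general cubic $3$-fold has since been shown not to be stably rational \cite{EGFS}.
We do not use that result.

The proof in \cite{Okada} follows Koll\'ar \cite{Kollar} and Totaro \cite{Totaro}.
It quotes the four known cases.
For each of $105$ further families, it chooses a prime $p$ and an inseparable cover in characteristic $p$, and it controls the singularities of the cover stratum by stratum, so that a $2$-form extends to a suitable resolution.
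We replace all of this by the polynomial
\begin{equation} \label{eq:G}
G = w^2 - y t^2 - (z^2 - y^2)(2 t + y^2 - y + 1)
\end{equation}
and the following statement, in which $M = (y \ne 0) \subset \mbA^4_{y,z,t,w}$.

\begin{Thm} \label{thm:crit}
Let $V \subset \mbC [y^{\pm 1},z,t,w]$ be a finite-dimensional vector space containing $G$.
Then, for a very general $h \in V$, the hypersurface $(h = 0) \subset M$ is not a stably rational variety.
\end{Thm}

There is no hypothesis on singularities here.
When $a_0 = 1$, it therefore remains only to check that $G$ has degree at most $d$ for the weights $a_1,\dots,a_4$, and in index $1$ this is automatic.
The two relevant families with $a_0 > 1$ need one substitution each.

We now outline the proof of Theorem \ref{thm:crit} and indicate its sources.
The $3$-fold $(G = 0)$ is a conic bundle whose discriminant splits into two factors, and one factor gives a non-zero Brauer class $\alpha$.
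This is the mechanism of Artin and Mumford \cite{AM}, in the valuation-theoretic form of \cite{CTO}.
The class is defined on an explicit open set $U$, and it vanishes along every formal arc that leaves $U$.
Extended by zero, it is thus constant on rational curves in any compactification of $U$.
On the other hand, stable rationality would give a chain of rational curves from the generic point of $U$ to a constant point.

The idea that such a vanishing can replace the study of a resolution is due to Schreieder \cite{Sch1,Sch2}.
Our specialization argument is adapted from Colliot-Th\'el\`ene's version of that idea, which uses $R$-equivalence \cite{CT}.
Degenerations of open varieties are used in \cite{LS,LZ}, and passing from a small Newton polytope to a larger one is a theme of \cite{NO,Moe}.
General specialization results for $3$-folds that allow bad singularities can be found in \cite[Section 4]{Moe} and \cite[Section 3.3]{FL}, but we do not need them.
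Our contribution is the polynomial $G$, which is small enough to fit into all $109$ families and for which the vanishing takes a few lines.

Section \ref{sec:prelim} collects standard facts, and Section \ref{sec:constr} proves Theorem \ref{thm:crit}.
The rational families are treated in Section \ref{sec:rat} and the others in Section \ref{sec:nonrat}.

\section{Preliminaries} \label{sec:prelim}

All fields have characteristic $0$.

\subsection{Quaternion algebras}

For a field $k$ and $a, b \in k^*$, let $(a,b) \in \Br (k)[2]$ be the class of the corresponding quaternion algebra.
We use the following classical facts (see \cite[Chapters 1, 5, 6 and 7]{GS}).

\begin{itemize}
\item[(B1)] The symbol $(a,b)$ is bimultiplicative.
It vanishes if $a$ or $b$ is a square, and also if $b = \xi^2 - a \zeta^2$ with $\xi, \zeta \in k$.
In particular $(a,-a) = 0$.
\item[(B2)] A discrete valuation $v$ of $k$ with residue field $\kappa$ has a residue homomorphism $\Br (k)[2] \to \kappa^*/\kappa^{*2}$, which factors through the completion of $k$.
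If $a$ is a unit, then the residue of $(a,b)$ is $\bar{a}^{v (b)}$.
\item[(B3)] (Witt) If $L$ is the function field of the conic $\xi^2 - a \zeta^2 = b$ over $k$, then the kernel of $\Br (k) \to \Br (L)$ is generated by $(a,b)$.
\item[(B4)] (Faddeev) A class in $\Br (k (\mbP^1))[2]$ with trivial residue at every closed point of $\mbP^1_k$ comes from $\Br (k)$.
\item[(B5)] The map $\Br (k) \to \Br (k ((\pi)))$ is injective.
\end{itemize}

\subsection{$R$-equivalence}

Let $Y$ be a projective scheme over a field, and let $k$ be an extension of that field.
Two points of $Y (k)$ are {\it directly linked} if they are images of $k$-points under one morphism $\mbP^1_k \to Y_k$.
The equivalence relation generated by this is called {\it $R$-equivalence}.
The next two lemmas are well known.
For the second, see \cite{Madore} or \cite[Lemma 2.8]{FL}.

\begin{Lem} \label{lem:link}
A stably rational projective variety $X$ over a field $K$ has a dense open subset $X^{\circ}$ such that, for every field $E \supset K$, any two points of $X^{\circ} (E)$ are directly linked in $X$.
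\end{Lem}

\begin{proof}
Choose a dense open subset $W \subset X \times \mbA^m$ which is isomorphic to an open subset of an affine space, and let $X^{\circ}$ be its image in $X$.
Since $E$ is infinite, two points of $X^{\circ} (E)$ lift to $W (E)$.
A line through the lifts gives a rational map $\mbP^1_E \dashrightarrow X_E$, which is a morphism because $X$ is projective.
\end{proof}

\begin{Lem} \label{lem:sp}
Let $L$ be a field and $\mcX$ a projective scheme over $L [[s]]$ with special fiber $Y$.
If two $L ((s))$-points of the generic fiber are directly linked, then their reductions in $Y (L)$ are $R$-equivalent.
\end{Lem}

\begin{proof}
The link is a rational map $\mbP^1_{L [[s]]} \dashrightarrow \mcX$ from a regular surface.
It becomes a morphism $S \to \mcX$ after finitely many blowups at closed points \cite[Tag 0C5H]{Stacks}.
The two reductions are images of $L$-points of the special fiber of $S$, so it suffices to show that all such points are $R$-equivalent in that fiber.

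This is true before blowing up, and it is preserved by each blowup.
Indeed, a non-constant morphism from $\mbP^1_L$ to the special fiber lifts to the blowup, and the preimage of an $L$-point is either an $L$-point or $\mbP^1_L$.
\end{proof}

\section{Construction of the obstruction} \label{sec:constr}

\subsection{The conic bundle and its Brauer class}

We set
\[
A = z^2 - y^2, \qquad B = z^2 - y^3 - y, \qquad q = y^2 - y + 1,
\]
so that $A - B = y q$ and $G = w^2 - y t^2 - A (2 t + q)$.
Let $Z = (G = 0) \subset M$.
After multiplication by $y$, the equation of $Z$ becomes
\begin{equation} \label{eq:conic}
(y t + A)^2 - y w^2 = A B.
\end{equation}
Thus $Z$ is integral, and $L = \mbC (Z)$ is the function field of the conic over $\mbC (y,z)$ attached to $(y, AB)$.
We put $U = Z \setminus (A = B = 0)$.

\begin{Def}
For a field $k \supset \mbC$ and a point $P = (y,z,t,w) \in U (k)$, we define $\alpha (P) \in \Br (k)$ by
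\[
\alpha (P) = (y, A) \ \text{ if $A \ne 0$ at $P$}, \qquad
\alpha (P) = (y, B) \ \text{ if $B \ne 0$ at $P$}.
\]
\end{Def}

The two formulas agree when both apply, by \eqref{eq:conic} and (B1).
The definition commutes with extension of $k$.

\begin{Lem} \label{lem:nonzero}
The generic point $\eta \in U (L)$ satisfies $\alpha (\eta) \ne 0$.
\end{Lem}

\begin{proof}
By (B3), we must show that $(y,A)$ is neither $0$ nor $(y,AB)$ in $\Br (\mbC (y,z))$, that is, that $(y,A)$ and $(y,B)$ are both non-zero there.
The residue of $(y,A)$ along the line $z = y$ is $y$, which is not a square in $\mbC (y)$.
The residue of $(y,B)$ along the curve $B = 0$ is also $y$.
It is not a square in $\mbC (y)(\sqrt{y^3 + y})$, because neither $y$ nor $y^2 + 1$ is a square in $\mbC (y)$.
\end{proof}

\begin{Lem} \label{lem:vanish}
Let $\mcO \supset \mbC$ be a complete discrete valuation ring with fraction field $E$.
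If $P \in U (E)$ does not belong to $U (\mcO)$, then $\alpha (P) = 0$.
\end{Lem}

\begin{proof}
Let $v$ be the valuation and $\mfm$ the maximal ideal, and write $P = (y,z,t,w)$.
Every element of $1 + \mfm$ is a square.
By (B1), it suffices to show that one of $A$, $-B/y$ and $y$ is a non-zero square in $E$.

If $v (z) < v (y)$, then $A \in z^2 (1 + \mfm)$.
So we may assume $v (z) \ge v (y)$.
Then $-B/y = 1 + y^2 - z^2/y$ lies in $1 + \mfm$ if $v (y) > 0$, and in $y^2 (1 + \mfm)$ if $v (y) < 0$.
So we may also assume $v (y) = 0$, and then $z, A, B, q \in \mcO$.

If $v (t) < 0$, then $w^2 = y t^2 + A (2 t + q) \in y t^2 (1 + \mfm)$, so $y$ is a square.
If $v (t) \ge 0$, then the same equation gives $w \in \mcO$, so $P \in Z (\mcO)$.
Since $P \notin U (\mcO)$, both $A$ and $B$ lie in $\mfm$, and hence so does $q = (A - B)/y$.
Therefore $y \in c (1 + \mfm)$ for a root $c \in \mbC^*$ of $c^2 - c + 1$, and $y$ is again a square.
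\end{proof}

\begin{Lem} \label{lem:const}
Let $Y$ be a projective $\mbC$-scheme containing $U$ as an open subscheme, and let $k \supset \mbC$ be a field.
Set $\alpha (P) = 0$ for $P \in Y (k) \setminus U (k)$.
Then $\alpha \colon Y (k) \to \Br (k)$ is constant on $R$-equivalence classes.
\end{Lem}

\begin{proof}
Let $\varphi \colon \mbP^1_k \to Y$ be a morphism over $\mbC$.
We show that $\alpha (\varphi (x))$ is independent of $x \in \mbP^1 (k)$.
This is clear if the image of $\varphi$ misses $U$.
Otherwise the generic point of $\mbP^1_k$ maps to $U$, and we let $\beta \in \Br (k (\mbP^1))$ be the value of $\alpha$ there.

Let $x \in \mbP^1_k$ be a closed point and $E_x$ the completion of $k (\mbP^1)$ at $x$.
If $\varphi (x) \notin U$, then $\beta$ vanishes over $E_x$ by Lemma \ref{lem:vanish}.
If $\varphi (x) \in U$, then $\beta = (a,b)$ for units $a, b$ at $x$ such that $(a (x), b (x)) = \alpha (\varphi (x))$.
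In both cases the residue of $\beta$ at $x$ is trivial, so $\beta$ comes from a class $\beta_0 \in \Br (k)$ by (B4).

If $x$ is a $k$-point, then $E_x = k ((\pi))$, and a unit at $x$ equals its value at $x$ up to a square in $E_x$.
So in both cases $\beta_0$ and $\alpha (\varphi (x))$ have the same image in $\Br (E_x)$.
By (B5), $\alpha (\varphi (x)) = \beta_0$.
\end{proof}

\subsection{Specialization}

We set $R = \mbC [[s]]$ and $K = \mbC ((s))$.

\begin{Prop} \label{prop:sp}
For $h \in \mbC [y^{\pm 1},z,t,w]$ and $e \ge 1$, the hypersurface $X = (G + s^e h = 0) \subset M_K$ is not a stably rational variety over $K$.
\end{Prop}

\begin{proof}
Suppose that it is.
The ring $\mcA = R [y^{\pm 1},z,t,w]/(G + s^e h)$ has no $s$-torsion, because $G \ne 0$.
Hence it is a subring of the domain $K [X]$, and $\mcA/s \mcA = \mbC [Z]$.
Let $\mcX$ be the closure of $\Spec \mcA \subset M_R$ in $\mbP^4_R$.
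Its generic fiber is a projective variety birational to $X$.
Its special fiber $Y$ contains $Y \cap M = Z$, and hence $U$, as an open subscheme.

Let $X^{\circ}$ be the open subset of the generic fiber given by Lemma \ref{lem:link}, and choose a non-zero $g \in \mcA$ with $X \cap (g \ne 0) \subset X^{\circ}$.
Since $\mcA$ is a noetherian domain, we may divide $g$ by a power of $s$ and assume that $g|_Z \ne 0$.

Consider two $L$-points of the non-empty open set $U \cap (g w \ne 0)$: the generic point $\eta$, and a point $P$ defined over $\mbC$.
Since $\partial G/\partial w = 2 w$, Hensel's lemma lifts both to $L [[s]]$-points of $\Spec \mcA$ over $R$.
The function $g$ is a unit on these lifts, so they give two points of $X^{\circ} (L ((s)))$, which are directly linked.
By Lemma \ref{lem:sp}, applied to $\mcX \times_R L [[s]]$, the points $\eta$ and $P$ are $R$-equivalent in $Y (L)$.
Lemma \ref{lem:const} now gives $\alpha (\eta) = \alpha (P)$.
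But $\alpha (P) = 0$ because $\Br (\mbC) = 0$, and this contradicts Lemma \ref{lem:nonzero}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
Choose a basis $h_1 = G, h_2, \dots, h_n$ of $V$, and let $k_0 \subset \mbC$ be the countable field generated by the coefficients of the $h_i$.
For a very general $h = \sum c_i h_i$, the $c_i$ are algebraically independent over $k_0$.
So are the coordinates $1 + s c_1, s c_2, \dots, s c_n$ of $G + s h$, as one sees by putting $s = 1$ in a relation.

The fields $\mbC$ and $\overline{K} = \bigcup_e \mbC ((s^{1/e}))$ are algebraically closed and have the cardinality of the continuum.
Hence there is an isomorphism $\mbC \cong \overline{K}$ over $k_0$ taking $h$ to $G + s h$.
If $(h = 0)$ were a stably rational variety, then so would be $(G + s h = 0)$ over $\overline{K}$, and therefore over some $\mbC ((s^{1/e}))$.
After renaming $s^{1/e}$ as $s$, this contradicts Proposition \ref{prop:sp}.
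\end{proof}

\section{Orbifold Fano $3$-fold hypersurfaces: the rational families} \label{sec:rat}

From now on, $X = (f = 0) \subset \mbP = \mbP (a_0,\dots,a_4)$ is an orbifold Fano $3$-fold hypersurface of degree $d$, and $x_i$ is the coordinate of weight $a_i$.
The following is the usual projection argument (cf.\ \cite[Section 6]{Okada}).

\begin{Prop} \label{prop:rat}
If \eqref{eq:rat} holds, then $X$ is rational.
In particular, all members of the families in \emph{Table \ref{table:rat}} are rational.
\end{Prop}

\begin{proof}
If $d = 2 a_3 = 2 a_4$, then a linear change of $x_3, x_4$ removes the term $x_4^2$ from $f$.
So in either case $f = x_4 f_1 + f_0$ with $f_0, f_1 \in \mbC [x_0,\dots,x_3]$.
We have $f_1 \ne 0$, since otherwise the affine cone of $X$ would be singular along the $x_4$-axis.
Solving for $x_4$ shows that $X$ is birational to $\mbP (a_0,\dots,a_3)$.
\end{proof}

\begin{table}[ht]
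\caption{Families of index $> 1$, other than cubics, not satisfying \eqref{eq:rat}. The last column lists the four numbers in \eqref{eq:deg}.}
\label{table:nonrat}
\begin{tabular}{clcc}
\hline
No. & $X_d \subset \mbP (a_0,\dots,a_4)$ & Index & Degrees \\
\hline
97 & $X_4 \subset \mbP (1,1,1,1,2)$ & 2 & $4,3,3,4$ \\
98 & $X_6 \subset \mbP (1,1,1,2,3)$ & 2 & $6,5,4,4$ \\
99 & $X_{10} \subset \mbP (1,1,2,3,5)$ & 2 & $10,7,7,6$ \\
100 & $X_{18} \subset \mbP (1,2,3,5,9)$ & 2 & $18,12,11,10$ \\
101 & $X_{22} \subset \mbP (1,2,3,7,11)$ & 2 & $22,16,13,10$ \\
102 & $X_{26} \subset \mbP (1,2,5,7,13)$ & 2 & $26,16,17,14$ \\
103 & $X_{38} \subset \mbP (2,3,5,11,19)$ & 2 & see Section \ref{sec:103} \\
107 & $X_6 \subset \mbP (1,1,2,2,3)$ & 3 & $6,5,6,6$ \\
108 & $X_{12} \subset \mbP (1,2,3,4,5)$ & 3 & $10,10,10,10$ \\
109 & $X_{15} \subset \mbP (1,2,3,5,7)$ & 3 & $14,12,11,10$ \\
110 & $X_{21} \subset \mbP (1,3,5,7,8)$ & 3 & $16,17,17,16$ \\
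116 & $X_{10} \subset \mbP (1,2,3,4,5)$ & 5 & $10,10,10,10$ \\
117 & $X_{15} \subset \mbP (1,3,4,5,7)$ & 5 & $14,13,13,14$ \\
122 & $X_{14} \subset \mbP (2,3,4,5,7)$ & 7 & see Section \ref{sec:122} \\
\hline
\end{tabular}
\end{table}

\begin{table}[ht]
\caption{Families satisfying \eqref{eq:rat}. All have index $> 2$.}
\label{table:rat}
\begin{tabular}{cl|cl}
\hline
No. & $X_d \subset \mbP (a_0,\dots,a_4)$ & No. & $X_d \subset \mbP (a_0,\dots,a_4)$ \\
\hline
104 & $X_2 \subset \mbP (1,1,1,1,1)$ & 120 & $X_6 \subset \mbP (1,2,3,3,4)$ \\
105 & $X_3 \subset \mbP (1,1,1,1,2)$ & 121 & $X_8 \subset \mbP (1,2,3,4,5)$ \\
106 & $X_4 \subset \mbP (1,1,1,2,2)$ & 123 & $X_6 \subset \mbP (1,2,3,3,5)$ \\
111 & $X_4 \subset \mbP (1,1,1,2,3)$ & 124 & $X_{10} \subset \mbP (1,2,3,5,7)$ \\
112 & $X_6 \subset \mbP (1,1,2,3,3)$ & 125 & $X_{12} \subset \mbP (1,3,4,5,7)$ \\
113 & $X_4 \subset \mbP (1,1,2,2,3)$ & 126 & $X_6 \subset \mbP (1,2,3,4,5)$ \\
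114 & $X_6 \subset \mbP (1,1,2,3,4)$ & 127 & $X_{12} \subset \mbP (2,3,4,5,7)$ \\
115 & $X_6 \subset \mbP (1,2,2,3,3)$ & 128 & $X_{12} \subset \mbP (1,4,5,6,7)$ \\
118 & $X_6 \subset \mbP (1,1,2,3,5)$ & 129 & $X_{10} \subset \mbP (2,3,4,5,7)$ \\
119 & $X_6 \subset \mbP (1,2,2,3,5)$ & 130 & $X_{12} \subset \mbP (3,4,5,6,7)$ \\
\hline
\end{tabular}
\end{table}

\section{Orbifold Fano $3$-fold hypersurfaces: the stably non-rational families} \label{sec:nonrat}

It remains to treat the $95$ families of index $1$ and the $14$ families in Table \ref{table:nonrat}.
We write $S_d$ for the space of homogeneous polynomials of weighted degree $d$ in $x_0,\dots,x_4$.

\subsection{Families with $a_0 = 1$}

\begin{Lem} \label{lem:deg}
A very general $X$ is not stably rational if $a_0 = 1$ and
\begin{equation} \label{eq:deg}
d \ge \max \{\, 2 a_4, \ a_1 + 2 a_3, \ 2 a_2 + a_3, \ 2 a_1 + 2 a_2 \,\}.
\end{equation}
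\end{Lem}

\begin{proof}
Setting $(x_0,\dots,x_4) = (1,y,z,t,w)$ identifies the open set $(x_0 x_1 \ne 0) \subset \mbP$ with $M$.
It identifies $S_d$ with the space $V$ of polynomials in $y,z,t,w$ of degree at most $d$ for the weights $a_1,\dots,a_4$.
Since $a_1 \le a_2$, the degree of $G$ is attained at one of the monomials $w^2$, $y t^2$, $z^2 t$ and $y^2 z^2$.
Thus \eqref{eq:deg} says that $G \in V$, and Theorem \ref{thm:crit} applies to the dense open subset $X \cap M$ of $X$.
\end{proof}

\begin{Prop} \label{prop:a0}
A very general member of a family of index $1$, or of a family in \emph{Table \ref{table:nonrat}} with $a_0 = 1$, is not stably rational.
\end{Prop}

\begin{proof}
We check \eqref{eq:deg}.
For the $12$ families in Table \ref{table:nonrat}, see the last column.

In index $1$ we have $a_0 = 1$ and $d = a_1 + a_2 + a_3 + a_4$.
Since $a_1 \le \dots \le a_4$, the last three numbers in \eqref{eq:deg} are at most $d$.
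Suppose that $d < 2 a_4$.
Then $f = x_4 f_1 + f_0$, where $f_0, f_1 \in \mbC [x_0,\dots,x_3]$ are homogeneous of degrees $d$ and $a_1 + a_2 + a_3$.
Both degrees exceed $a_3$, so $f_0$ and $f_1$ have no constant or linear terms.
The affine cone of $X$ is then singular along the $x_4$-axis, contrary to quasi-smoothness.
\end{proof}

\subsection{Family No.~103} \label{sec:103}

\begin{Prop} \label{prop:103}
A very general $X_{38} \subset \mbP (2,3,5,11,19)$ is not stably rational.
\end{Prop}

\begin{proof}
We put
\[
y = \frac{x_1^2}{x_0^3}, \qquad z = \frac{x_1 x_2}{x_0^4}, \qquad t = \frac{x_1 x_3}{x_0^7}, \qquad w = \frac{x_1 x_4}{x_0^{11}}.
\]
If a Laurent monomial $x_0^{n_0} \cdots x_4^{n_4}$ has degree $0$, then $n_1 + \dots + n_4$ is even and the monomial equals $y^{(n_1 - n_2 - n_3 - n_4)/2} z^{n_2} t^{n_3} w^{n_4}$.
Hence these functions identify $(x_0 x_1 \ne 0) \subset \mbP$ with $M$, and $V = x_1^2 x_0^{-22} S_{38}$ is contained in $\mbC [y^{\pm 1},z,t,w]$.
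Moreover $G \in V$, because
\[
\frac{x_0^{22}}{x_1^2} \, G = x_4^2 - x_0^5 x_1^2 x_3^2 - x_0^7 (x_2^2 - x_0^2 x_1^2)(2 x_1 x_3 + x_0 x_1^4 - x_0^4 x_1^2 + x_0^7).
\]
Theorem \ref{thm:crit} therefore applies to $X \cap M$.
\end{proof}

\subsection{Family No.~122} \label{sec:122}

\begin{Prop} \label{prop:122}
A very general $X_{14} \subset \mbP (2,3,4,5,7)$ is not stably rational.
\end{Prop}

\begin{proof}
We define $y,z,t,w$ by
\[
y = \frac{x_2}{x_0^2}, \qquad z + y = \frac{x_1^2}{x_0^3}, \qquad t = \frac{x_1 x_3}{x_0^4}, \qquad w = \frac{x_1 x_4}{x_0^5}.
\]
If a Laurent monomial $x_0^{n_0} \cdots x_4^{n_4}$ has degree $0$, then $n_1 + n_3 + n_4$ is even and the monomial equals $y^{n_2} (z + y)^{(n_1 - n_3 - n_4)/2} t^{n_3} w^{n_4}$.
Hence these functions identify $(x_0 x_1 x_2 \ne 0) \subset \mbP$ with $M \cap (z + y \ne 0)$.
The monomials in $V = x_1^2 x_0^{-10} S_{14}$ satisfy $n_1 \ge 2 \ge n_3 + n_4$, so $V \subset \mbC [y,z,t,w]$.
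Moreover $G \in V$, because
\[
\frac{x_0^{10}}{x_1^2} \, G = x_4^2 - x_2 x_3^2 - (x_1^2 - 2 x_0 x_2)(2 x_1 x_3 + x_2^2 - x_0^2 x_2 + x_0^4).
\]
Since $z + y$ does not divide $G$, it does not divide a general element $h = x_1^2 x_0^{-10} f$ of $V$.
Thus $(h = 0) \subset M$ is a variety birational to $X$, and Theorem \ref{thm:crit} applies.
\end{proof}

\begin{proof}[Proof of Theorems \ref{mainthm1} and \ref{mainthm2}]
Theorem \ref{mainthm1} is the combination of Propositions \ref{prop:rat}, \ref{prop:a0}, \ref{prop:103} and \ref{prop:122}.

If \eqref{eq:rat} holds, then $X$ is rational by Proposition \ref{prop:rat}.
If it fails, then the family of $X$ is not in Table \ref{table:rat}.
So either $X$ is a smooth cubic $3$-fold, which is not rational by \cite{CG}, or a very general member of its family is not stably rational by Theorem \ref{mainthm1}.
This proves Theorem \ref{mainthm2}.
\end{proof}

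\end{document}
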